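\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Jumps cannot be hidden by sampling]{Jumps cannot be hidden by sampling: the Markov embeddings of an elliptic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Markov process observed at the times $0,T,2T,\dots$ reveals only its transition kernel over time $T$. We prove that, on a closed manifold of any dimension, this kernel distinguishes an elliptic diffusion from every Markov process with jumps: a measurable Markov semigroup which agrees with the diffusion at one positive time is itself a diffusion, with the same diffusion matrix. We assume neither reversibility, nor smallness of $T$, nor any smoothness of the second semigroup. We also treat jump-diffusions, and a class of stationary processes on $\R^d$.
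\end{abstract}
\maketitle

\section{Introduction and main results}

The classical description of a continuous-time Markov process is by three local characteristics: a drift, a diffusion matrix and a jump kernel. Observations, however, are made at discrete times. If the sampling interval $T$ is fixed, even an infinite record yields no more than the transition operator $P_T=e^{TL}$, and recovering the generator $L$ amounts to taking a logarithm. Since logarithms are not unique, different processes can produce the same data. This is known as the \emph{aliasing problem} \cite{Ph,HSa,HSc}. The most basic question it raises was put by A\"\i t-Sahalia \cite{AS}: can discrete data tell whether the underlying process has continuous paths? On the real line he obtained a criterion from the total positivity of diffusion kernels \cite{KM}. That property expresses the fact that two continuous paths cannot exchange their order without meeting, and it has no counterpart for general diffusions in higher dimension.

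In this paper we answer the question affirmatively for elliptic diffusions on closed manifolds of arbitrary dimension, which include diffusions with periodic coefficients. The diffusion is compared with \emph{all} time-homogeneous Markov processes on the same state space, and not only with those in some regular class.
\medskip

Let $M$ be a closed connected smooth manifold of dimension $d\geq1$. By a \emph{Markov semigroup} we mean a family $(Q_t)_{t>0}$ of probability kernels on $M$ such that $Q_{t+s}=Q_tQ_s$ and $t\mapsto Q_tf(x)$ is Borel for all $f\in C(M)$ and $x\in M$. We call $(Q_t)$ an \emph{alias} of $(P_t)$ if $Q_T=P_T$. Here $T>0$ is arbitrary and is fixed throughout. Our first main result is the following.

\begin{theorem}\label{T1}
Let $(P_t)$ be the diffusion semigroup generated by $L=\Delta_g+b$, where $g$ is a smooth Riemannian metric and $b$ a smooth vector field on $M$. Then every alias of $(P_t)$ is a diffusion semigroup, generated by $L+X$ for some Killing field $X$ of $g$. In particular, no Markov process with jumps has the transition kernel $P_T$. If $g$ has no non-zero Killing field, then $(P_t)$ is the only Markov semigroup through $P_T$.
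\end{theorem}

The field $X$ cannot be omitted: on $\R/2\pi\mathbb Z$, the constant drifts $0$ and $2\pi/T$ give the same $P_T$.
\medskip

We will deduce Theorem \ref{T1} from a statement in which $(P_t)$ may itself have jumps. Let $(P_t)$ be a Feller semigroup whose generator $L$ is defined on $C^\infty(M)$, and suppose that:
\begin{enumerate}
\item[(H1)] for some $\alpha\in[1,2)$, the operator $L-\Delta_g$ is bounded from the Sobolev space $H^{s+\alpha}$ to $H^s$, for every $s\in\R$;
\item[(H2)] there is an invariant probability measure $\mu=\rho\,\mathrm{vol}_g$, with $\rho$ smooth and positive.
\end{enumerate}
Both conditions hold in the setting of Theorem \ref{T1}. Condition (H1) also allows jumps with a smooth density, and stable-like terms such as $-(-\Delta_g)^{\gamma}$ with $0<\gamma<1$.

If the generator of a Feller semigroup $(Q_t)$ is defined on $C^2(M)$, it has the L\'evy--Khintchine form recalled in Lemma \ref{L-levy}. It then has a \emph{diffusion matrix} $a_Q(x)$, the coefficient of the second derivatives, and a \emph{jump kernel} $\nu_Q(x,dy)$. We put
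\[
J_Q(dx,dy):=\mu(dx)\,\nu_Q(x,dy),\qquad
I(Q):=\iint\Big(\frac1{\rho(x)}+\frac1{\rho(y)}\Big)J_Q(dx,dy)\in[0,\infty].
\]
The total mass of $J_Q$ is the mean number of jumps per unit time in equilibrium, and $I(Q)$ is comparable to it.

\begin{theorem}\label{T2}
Assume {\rm(H1)} and {\rm(H2)}, and let $(Q_t)$ be an alias of $(P_t)$. Then $(Q_t)$ is a Feller semigroup which leaves $\mu$ invariant, and its generator is defined on $C^2(M)$. Moreover,
\[
a_Q=a_P=g^{-1}\quad\text{almost everywhere},\qquad I(Q)=I(P).
\]
In particular, $P_T$ determines whether the mean number of jumps per unit time is zero, finite or infinite.
\end{theorem}

The jump kernel itself is not determined, as a classical type of example shows. Take $T=1$ and, on $\R/2\pi\mathbb Z$,
\[
L_\varepsilon f(x)=f''(x)+2\int_0^{2\pi}\big(f(x+z)-f(x)\big)(1+\varepsilon\sin z)\,dz,\qquad\varepsilon=0,1 .
\]
The eigenvalues of $L_0$ and $L_1$ on $e^{inx}$ differ by $\pm2\pi i$ if $n=\pm1$, and agree otherwise. Hence $e^{L_0}=e^{L_1}$. Theorem \ref{T1} says that aliasing can rearrange jumps in this way but cannot create them.
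\medskip

On $\R^d$ some restriction on the alias is needed, even to identify the diffusion matrix. The following example is of the kind studied in \cite{HSa}. Let $T=1$ and
\[
B=-I+2\pi\begin{pmatrix}0&-p\\1/p&0\end{pmatrix},\qquad a=-\tfrac12(B+B^{\top}),
\]
with $p\neq1$ so close to $1$ that $a$ is positive definite. The operators $a:\nabla^2+Bx\cdot\nabla$ and $\Delta-x\cdot\nabla$ both preserve the standard Gaussian measure. Since $e^B=e^{-1}I$, they have the same kernel at time $1$, although $a\ne I$.

We therefore fix a probability measure $\mu=\rho\,dx$ on $\R^d$, with $\rho$ smooth and positive, and denote by $\mathcal C(\mu)$ the class of semigroups on $L^2(\mu)$ generated by operators
\begin{equation}\label{Rd}
Lf=\rho^{-1}\operatorname{div}(\rho a\nabla f)+c\cdot\nabla f+\int\big(f(y)-f(x)\big)\nu(x,dy)
\end{equation}
with the following properties:
\begin{itemize}
\item $a$ and $c$ are smooth and bounded, and $a$ is symmetric and uniformly positive definite;
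\item both marginals of $J=\mu(dx)\nu(x,dy)$ are bounded by a multiple of $\mu$, and $\nu(x,\{x\})=0$;
\item $\int Lf\,d\mu=0$ for all $f\in C_c^\infty(\R^d)$.
\end{itemize}
The first term of \eqref{Rd} is realised as $-A$, where $A$ is the Friedrichs extension from $C_c^\infty$. There is no growth condition on the mean-reverting drift $a\nabla\log\rho$. Note also that stationary processes with the same sampled law necessarily have the same $\mu$.

\begin{theorem}\label{T3}
Let $(P_t),(Q_t)\in\mathcal C(\mu)$ satisfy $P_T=Q_T$. Then $a_P=a_Q$. Suppose in addition that $J_P=0$, and that either
\begin{enumerate}
\item[(i)] $(P_t)$ is reversible, that is, $c_P=0$, or
\item[(ii)] $(1+A)^{-1}$ belongs to a Schatten class, as it does when $\mu$ is Gaussian.
\end{enumerate}
Then $J_Q=0$.
\end{theorem}

We do not know whether the last assertion holds when both (i) and (ii) fail.
\medskip

Let us finally compare these results with earlier work. Aliasing was analysed for linear systems by Phillips \cite{Ph} and by Hansen and Sargent \cite{HSa}, and Speakman \cite{Sp} found two Markov chains with a common skeleton. Hansen and Scheinkman \cite{HSc} showed that it disappears when \emph{both} processes are reversible; see also \cite{FRT}. Self-adjointness likewise underlies the low-frequency estimation results of \cite{GHR} and \cite{Ni}, where the process is known in advance to be a diffusion. In the work \cite{KSJ} on jump-diffusions the diffusion matrix is known, and tests for jumps such as \cite{AJ} require the sampling interval to tend to zero. For convolution semigroups on simply connected nilpotent Lie groups, Neuenschwander \cite{Ne} proved that Gaussian laws embed uniquely. To our knowledge, no result excluding a hidden jump part was available for state-dependent diffusions in dimension $d\geq2$.

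The proof rests on the fact that an alias commutes with $P_T$, and so preserves its generalised eigenspaces. On these spaces the eigenvalues of the two generators have the same real parts. We use this twice. At high frequency it forces the diffusion matrices to agree (Section \ref{S4}). It then gives an \emph{exact} trace identity from which the diffusion terms cancel, leaving a sum of squares integrated against the jump measures (Section \ref{S5}). The regularity of the alias is obtained in Section \ref{S2}, by the barrier method of Hunt \cite{Hu}. To handle the lack of self-adjointness we use Keldysh's theorem and estimates for nearly Hermitian matrices in the manner of Kahan \cite{Ka}. On $\R^d$ the high-frequency step relies instead on analyticity in time (Section \ref{S6}).

\section{The generator of an alias}\label{S2}

After rescaling time we may take $T=1$. In Sections \ref{S2}--\ref{S5} we assume (H1) and (H2) and write $P=P_1$. Functions are complex-valued, and $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\mu)$.

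Let $A=-\rho^{-1}\operatorname{div}_g(\rho\nabla\,\cdot)$, which is self-adjoint and non-negative. Then
\[
L=-A+R,\qquad L^*=-A+R^*,
\]
where $R$ and $R^*$ map $H^{s+\alpha}$ boundedly to $H^s$ for all $s$. Thus $L$, with domain $H^2$, generates an analytic semigroup, which is the extension of $(P_t)$ to $L^2(\mu)$. By elliptic regularity the domain of $L^n$ is $H^{2n}$, and
\begin{equation}\label{ell}
\|f\|_{H^{s+2}}\leq C_s\big(\|Lf\|_{H^s}+\|f\|\big),\qquad s\geq0 .
\end{equation}
In particular $P$ maps $L^2(\mu)$ continuously into $C^\infty(M)$. So $P$ is compact, and each measure $P(x,\cdot)$ has a density.

We will use the following classical result; see \cite[Ch.~V, \S\S10--11]{GK} or \cite{Ma}.

\begin{theorem}[Keldysh]\label{Kel}
Let $B\geq1$ be self-adjoint, with $B^{-1}$ in a Schatten class, and let $RB^{-1}$ be compact. Then $B-R$ has compact resolvent and its generalised eigenvectors span a dense subspace. For each $\varepsilon>0$, all but finitely many of its eigenvalues satisfy $|\arg z|<\varepsilon$. If the number of eigenvalues of $B$ below $\lambda$ is asymptotic to $c\lambda^\gamma$, with $c,\gamma>0$, then so is the number of eigenvalues of $B-R$ of modulus below $\lambda$, counted with algebraic multiplicity.
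\end{theorem}

For $\zeta\neq0$, let $E_\zeta\subset C^\infty(M)$ be the generalised eigenspace of $P$ at $\zeta$. It is finite-dimensional, and is the sum of the generalised eigenspaces of $L$ at the points $z$ with $e^z=\zeta$. By Theorem \ref{Kel}, the algebraic sum $E=\bigoplus_\zeta E_\zeta$ is dense in $L^2(\mu)$. Since $(1-L)^{-n}E=E$, it is dense in every $H^{2n}$, and therefore in $C^2(M)$. The same holds for the corresponding space $E^\dagger$ of $P^*$. Both spaces are stable under complex conjugation.

The next lemma is a form of the representation theorem of Hunt and Courr\`ege \cite{Hu,BCP}. We prove it in Appendix \ref{AA}.

\begin{lemma}\label{L-levy}
Let $H$ generate a conservative Feller semigroup on $M$. Suppose that its domain contains a subspace of $C^\infty(M)$ which is dense in $C^2(M)$ and stable under conjugation. Then $H$ is defined and bounded on $C^2(M)$. Moreover, there are a bounded Borel field $a(x)$ of non-negative quadratic forms on $T^*_xM$ and a kernel $\nu(x,dy)$ on $M\setminus\{x\}$ with the following properties, for all $f\in C^2(M)$ and $x\in M$.
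\begin{enumerate}
\item[(a)] $Hf(x)=a(x):\nabla^2f(x)+H'f(x)$, where for each $\delta>0$
\[
|H'f(x)|\leq\varepsilon_\delta(x)\|f\|_{C^2}+C_\delta\|f\|_{C^1}.
\]
The functions $\varepsilon_\delta$ are Borel and uniformly bounded, and tend to $0$ pointwise as $\delta\to0$.
\item[(b)] $\big(H|f|^2-2\re(\bar fHf)\big)(x)=2a(df,d\bar f)(x)+\int|f(y)-f(x)|^2\nu(x,dy)$.
\item[(c)] If $f$ vanishes near $x$, then $Hf(x)=\int f(y)\,\nu(x,dy)$.
\item[(d)] If $\nu(x,\cdot)=0$ and $df(x)=0$, then $H'f(x)=0$.
\end{enumerate}
\end{lemma}

We record two consequences. First, by (a), for real $\chi,\varphi\in C^\infty(M)$,
\begin{equation}\label{osc}
k^{-2}e^{-ik\varphi}H(\chi e^{ik\varphi})\longrightarrow-\chi\,a(d\varphi,d\varphi)\qquad(k\to\infty),
\end{equation}
pointwise and boundedly. The lemma applies to $H=L$, and $\|Re^{ik\varphi}\|=O(k^\alpha)$. Hence $a_P=g^{-1}$ almost everywhere. Secondly, if $\mu$ is invariant for the semigroup and $J=\mu(dx)\nu(x,dy)$, then integrating (b) gives
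\begin{equation}\label{energy}
-2\re\la Hf,f\ra=2\int a(df,d\bar f)\,d\mu+\iint|f(y)-f(x)|^2\,dJ .
\end{equation}

\begin{lemma}\label{L-alias}
Let $(Q_t)$ be an alias of $(P_t)$.
\begin{enumerate}
\item[(i)] $(Q_t)$ is a Feller semigroup, and Lemma \ref{L-levy} applies to its generator $G$. Each $E_\zeta$ is invariant under $G$, and the eigenvalues of $G$ on $E_\zeta$ have real part $\log|\zeta|$.
\item[(ii)] The measure $\mu$ is invariant for $(Q_t)$.
\item[(iii)] The adjoint semigroup restricts to a Feller semigroup, and Lemma \ref{L-levy} applies to its generator $G^\dagger$. Its diffusion matrix equals $a_Q$ almost everywhere, and its jump measure is $J_Q(dy,dx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $Q_tP=Q_{t+1}=PQ_t$. If $f\in E_\zeta$, then the bounded Borel function $Q_tf$ is annihilated by a power of $P-\zeta$. As $\zeta\neq0$, it lies in the range of $P$, so it is smooth and belongs to $E_\zeta$. The restrictions $Q_t|_{E_\zeta}$ form a measurable semigroup of matrices, which are invertible because $Q_1|_{E_\zeta}$ is. They are therefore of the form $e^{tG}$. The identity $e^G=P$ on $E_\zeta$ gives the assertion on eigenvalues. Finally, $Q_t$ contracts the supremum norm and $E$ is dense in $C(M)$. So $(Q_t)$ is a Feller semigroup whose generator is defined on $E$.

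(ii) Since $P$ is a contraction of $L^2(\mu)$, we have $E_1=\ker(P-1)$. If $Pf=f$, then $\|P_tf\|$ is non-increasing and periodic. Hence $\re\la Lf,f\ra=0$, and $f$ is constant by \eqref{energy}. For $\zeta\ne1$, every element of $E_\zeta$ has $\mu$-mean zero, because $\mu P=\mu$. It follows from (i) that $\int Q_tf\,d\mu=\int f\,d\mu$ for $f\in E$, and then for all $f\in C(M)$.

(iii) By (i) and (ii), $(Q_t)$ is a strongly continuous contraction semigroup on $L^2(\mu)$. Its adjoint preserves positivity and constants, and so contracts $L^\infty(\mu)$. It commutes with $P^*$, and hence acts as a continuous matrix semigroup on each generalised eigenspace of $P^*$. Since $E^\dagger$ is dense in $C^2(M)$, the first assertion follows as in (i).

We have $\la Gf,h\ra=\la f,G^\dagger h\ra$ for $f,h\in C^2(M)$. Taking $f=e^{ik\varphi}$ and $h=\chi e^{ik\varphi}$ and using \eqref{osc}, we see that the diffusion matrices agree almost everywhere. Taking $f$ and $h$ with disjoint supports and using Lemma \ref{L-levy}(c), we obtain the assertion on the jump measures.
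\end{proof}

\section{Spectral estimates for the reference generator}\label{S3}

For $\lambda\geq0$ put
\[
V_\lambda:=\bigoplus_{|\zeta|\geq e^{-\lambda}}E_\zeta,\qquad N(\lambda):=\dim V_\lambda .
\]
Let $\Pi_\lambda$ be the \emph{orthogonal} projection onto $V_\lambda$, and let $(e_j)$ denote an orthonormal basis of $V_\lambda$. Let $(\phi_i)$ be an orthonormal basis of eigenfunctions of $A$, with eigenvalues $\omega_i$. We write $\Pi^0_\lambda$ for the spectral projection of $A$ on $[0,\lambda]$, and $N_0(\lambda)$ for its rank. By Weyl's law and Theorem \ref{Kel},
\begin{equation}\label{weyl}
N(\lambda)\sim N_0(\lambda)\sim c\,\lambda^{d/2}\qquad(\lambda\to\infty).
\end{equation}

We also need two forms of the local Weyl law for $A$. If $q$ is a real quadratic form on $T_x^*M$ and $y\neq x$, then
\begin{align}
\lambda^{-2-d/2}\sum_{\omega_i\leq\lambda}|q:\nabla^2\phi_i(x)|^2&\longrightarrow\frac{1}{(2\pi)^d\rho(x)}\int_{|\xi|_g\leq1}q(\xi,\xi)^2\,d\xi,\label{lw1}\\
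\lambda^{-d/2}\sum_{\omega_i\leq\lambda}|\phi_i(x)-\phi_i(y)|^2&\longrightarrow c_d\Big(\frac1{\rho(x)}+\frac1{\rho(y)}\Big),\label{lw2}
\end{align}
where $c_d>0$. Both follow from the small-time expansion of the heat kernel of $A$ and its derivatives \cite[Ch.~2]{BGV}, by Karamata's Tauberian theorem.

The next lemma shows that $V_\lambda$ behaves like the range of $\Pi_\lambda^0$. We write $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{L-spec}
{\rm(i)} For $\lambda\geq2$, $f\in V_\lambda$ and integers $n,k\geq0$,
\[
\|f\|_{H^{2n}}\leq C_n\lambda^n\|f\|,\qquad\|f\|_{C^k}\leq C_k\lambda^{k/2+d/4}\|f\| .
\]
{\rm(ii)} The operator $S_\lambda:=\Pi_\lambda-\Pi^0_\lambda$ satisfies
\[
\|S_\lambda\|_{\HS}=o(\lambda^{d/4}),\qquad\|AS_\lambda\|_{\HS}=o(\lambda^{1+d/4}).
\]
\end{lemma}

\begin{proof}
(i) Let $L_\lambda$, $A_\lambda$, $R_\lambda$ be the compressions of $L$, $A$, $R$ to $V_\lambda$, and put $\Lambda=\|A_\lambda\|$. For a unit vector $f\in V_\lambda$, interpolation gives $\|f\|^2_{H^{\alpha/2}}\leq C(1+\Lambda)^{\alpha/2}$. Since $R$ maps $H^{\alpha/2}$ to $H^{-\alpha/2}$, it follows that
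\begin{equation}\label{Rl}
\|R_\lambda\|\leq C(1+\Lambda)^{\alpha/2}.
\end{equation}
Choose an orthonormal basis in which $L_\lambda$ is upper triangular. The diagonal entries have real parts in $[-\lambda,0]$. The strictly upper triangular part $U$ of $L_\lambda$ is also that of $L_\lambda-L_\lambda^*=R_\lambda-R_\lambda^*$.

By dyadic subdivision, the strictly upper triangular part of an $N\times N$ matrix is a sum of $\lceil\log_2N\rceil$ terms, each a direct sum of submatrices. Thus $\|U\|\leq C\log\lambda\,\|R_\lambda\|$, by \eqref{weyl}. Taking Hermitian parts in $A_\lambda=-L_\lambda+R_\lambda$, we find that
\[
\Lambda\leq\lambda+\|U\|+\|R_\lambda\|\leq\lambda+C\log\lambda\,(1+\Lambda)^{\alpha/2}.
\]
As $\alpha<2$, this implies $\Lambda\leq C\lambda$, and so $\|L_\lambda\|\leq C\lambda$. Since $LV_\lambda\subset V_\lambda$, the Sobolev bounds follow from \eqref{ell} by induction. The $C^k$ bounds then follow from the Gagliardo--Nirenberg inequality $\|f\|_{C^k}\leq C\|f\|^{1-\theta}\|f\|_{H^{2n}}^\theta$, where $\theta=(k+d/2)/(2n)<1$.

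(ii) By \eqref{Rl}, $|\Tr R_\lambda|\leq C\lambda^{\alpha/2}N(\lambda)=o(\lambda^{1+d/2})$. Hence
\[
\Tr(A_\lambda-\lambda)=-\re\Tr L_\lambda-\lambda N(\lambda)+o(\lambda^{1+d/2})=-\int_0^\lambda N(r)\,dr+o(\lambda^{1+d/2}).
\]
On the other hand, $\sum_{\omega_i\leq\lambda}(\omega_i-\lambda)=-\int_0^\lambda N_0(r)\,dr$. Put $w_i=\|\Pi_\lambda\phi_i\|^2\in[0,1]$, so that $\Tr(A_\lambda-\lambda)=\sum_i(\omega_i-\lambda)w_i$. Subtracting and using \eqref{weyl}, we obtain
\[
\sum_i|\omega_i-\lambda|\,\big|w_i-\mathbf 1_{\omega_i\leq\lambda}\big|=o(\lambda^{1+d/2}).
\]
Therefore, for each $\varepsilon\in(0,1)$,
\[
\|S_\lambda\|_{\HS}^2=\sum_i\big|w_i-\mathbf 1_{\omega_i\leq\lambda}\big|\leq\#\{i:|\omega_i-\lambda|\leq\varepsilon\lambda\}+\varepsilon^{-1}o(\lambda^{d/2}).
\]
By \eqref{weyl}, the first term on the right is at most $(C\varepsilon+o(1))\lambda^{d/2}$. This proves the first estimate.

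By (i), $A^2S_\lambda$ has norm $O(\lambda^2)$, and its rank is $O(\lambda^{d/2})$. The second estimate now follows from $\|AS_\lambda\|_{\HS}^2\leq\|S_\lambda\|_{\HS}\|A^2S_\lambda\|_{\HS}$.
\end{proof}

For a linear functional $\ell$ on $V_\lambda$, the sum $\sum_j|\ell(e_j)|^2$ is the supremum of $|\ell(f)|^2$ over unit vectors $f\in V_\lambda$. If $H'$ is as in Lemma \ref{L-levy}(a), then Lemma \ref{L-spec}(i) gives
\[
\sum_j|H'e_j(x)|^2\leq C\big(\varepsilon_\delta(x)^2+C_\delta^2\lambda^{-1}\big)\lambda^{2+d/2}.
\]
We integrate, and let first $\lambda\to\infty$ and then $\delta\to0$. By dominated convergence,
\begin{equation}\label{lower}
\|H'\Pi_\lambda\|_{\HS}=o(\lambda^{1+d/4}).
\end{equation}
This is how we avoid any continuity assumption on the characteristics of the alias.

\section{Determination of the diffusion matrix}\label{S4}

Let $(Q_t)$ be an alias of $(P_t)$, with generator $G$. By Lemma \ref{L-alias}, $G$ preserves $V_\lambda$. We denote its restriction by $G_\lambda$.

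\begin{lemma}\label{L-schur}
For every $\lambda\geq0$,
\begin{gather}
\re\Tr G_\lambda=\re\Tr L_\lambda,\label{trace}\\
\|G_\lambda-L_\lambda\|_{\HS}\leq\|G_\lambda-G_\lambda^*\|_{\HS}+\|L_\lambda-L_\lambda^*\|_{\HS}.\label{schur}
\end{gather}
\end{lemma}

\begin{proof}
Put $V_{r-}=\sum_{r'<r}V_{r'}$, with $V_{0-}=\{0\}$. Let $Z$ be the self-adjoint operator on $V_\lambda$ which equals $-r$ on $V_r\ominus V_{r-}$, for $0\leq r\leq\lambda$. It depends only on $P$.

The operator $G_\lambda$ preserves each $V_r$, and its eigenvalues on $V_r/V_{r-}$ have real part $-r$. Hence there is an orthonormal basis, adapted to the flag $(V_r)$, in which $Z$ is diagonal and
\[
G_\lambda=Z+iY+U,
\]
with $Y$ real diagonal and $U$ strictly upper triangular. Thus $\re\Tr G_\lambda=\Tr Z$, and
\[
\|G_\lambda-Z\|_{\HS}^2=\|Y\|_{\HS}^2+\|U\|_{\HS}^2\leq4\|Y\|_{\HS}^2+2\|U\|_{\HS}^2=\|G_\lambda-G_\lambda^*\|_{\HS}^2 .
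\]
The same holds for $L_\lambda$, in another basis but with the same operator $Z$. The lemma follows.
\end{proof}

\begin{lemma}\label{L-a}
We have $a_Q=a_P$ almost everywhere.
\end{lemma}

\begin{proof}
The adjoint of $G_\lambda$ is the compression of $G^\dagger$ to $V_\lambda$. By Lemma \ref{L-alias}(iii), the second-order terms of $G$ and $G^\dagger$ cancel almost everywhere. So \eqref{lower} gives
\[
\|G_\lambda-G_\lambda^*\|_{\HS}\leq\big\|\big(G'-(G^\dagger)'\big)\Pi_\lambda\big\|_{\HS}=o(\lambda^{1+d/4}).
\]
The same estimate holds for $L_\lambda$, since $(P_t)$ is an alias of itself. As $G-L$ preserves $V_\lambda$, inequality \eqref{schur} yields
\[
\|(G-L)\Pi_\lambda\|_{\HS}=o(\lambda^{1+d/4}).
\]
Put $q=a_Q-a_P$, so that $G-L=q:\nabla^2+G'-L'$. Using \eqref{lower} again, we get $\|(q:\nabla^2)\Pi_\lambda\|_{\HS}=o(\lambda^{1+d/4})$.

Since $q$ is bounded, $\|q:\nabla^2f\|\leq C(\|Af\|+\|f\|)$. By Lemma \ref{L-spec}(ii), we may therefore replace $\Pi_\lambda$ by $\Pi^0_\lambda$. In other words,
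\[
\int_M\lambda^{-2-d/2}\sum_{\omega_i\leq\lambda}|q(x):\nabla^2\phi_i(x)|^2\,d\mu(x)\longrightarrow0 .
\]
By \eqref{lw1} and Fatou's lemma, $q=0$ almost everywhere.
\end{proof}

\section{Completion of the proofs of Theorems \ref{T1} and \ref{T2}}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
In view of Lemmas \ref{L-alias} and \ref{L-a}, it remains to show that $I(Q)=I(P)$. Put
\[
k_\lambda(x,y):=\lambda^{-d/2}\sum_j|e_j(x)-e_j(y)|^2 .
\]
Apply \eqref{energy} to $G$ and to $L$ with $f=e_j$, and sum over $j$. The left-hand sides agree by \eqref{trace}, and the diffusion terms agree by Lemma \ref{L-a}. We are left with the exact identity
\begin{equation}\label{key}
\iint k_\lambda\,dJ_Q=\iint k_\lambda\,dJ_P\qquad\text{for every }\lambda>0 .
\end{equation}

By Lemma \ref{L-spec}(i), the functions $k_\lambda$ are uniformly bounded for $\lambda\geq2$. In terms of integral kernels,
\[
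k_\lambda(x,y)^{1/2}=\lambda^{-d/4}\|\Pi_\lambda(x,\cdot)-\Pi_\lambda(y,\cdot)\| .
\]
Replacing $\Pi_\lambda$ by $\Pi_\lambda^0$ changes this quantity by at most $s_\lambda(x)+s_\lambda(y)$, where $s_\lambda(x)=\lambda^{-d/4}\|S_\lambda(x,\cdot)\|$. By Lemma \ref{L-spec}(ii), $s_\lambda\to0$ in $L^2(\mu)$. So there are a sequence $\lambda_n\to\infty$ and a $\mu$-null Borel set $\mathcal N$ such that $s_{\lambda_n}\to0$ outside $\mathcal N$.

The measures $J_P$ and $J_Q$ give no mass to the diagonal or to $\mathcal N\times M$. By Lemma \ref{L-alias}(iii), they give no mass to $M\times\mathcal N$ either. Hence, by \eqref{lw2},
\[
k_{\lambda_n}(x,y)\longrightarrow c_d\Big(\frac1{\rho(x)}+\frac1{\rho(y)}\Big)\qquad\text{for $(J_P+J_Q)$-almost every }(x,y).
\]
If one of the two measures is finite, then \eqref{key} and Fatou's lemma show that the other is finite too. Dominated convergence in \eqref{key} then gives $I(Q)=I(P)$. If both measures are infinite, then $I(Q)=I(P)=\infty$.
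\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Here $J_P=0$, so Theorem \ref{T2} gives $J_Q=0$. Thus, for almost every $x$, we have $\nu_Q(x,\cdot)=0$ and $a_Q(x)=a_P(x)$. At such a point, by Lemma \ref{L-levy}(d), $(G-L)f(x)$ depends only on $df(x)$.

Choose a smooth embedding $F:M\to\R^n$ with components in $E$. This is possible because $E$ is dense in $C^2(M)$. Write $df(x)=\ell_x(f)\cdot dF(x)$, where $\ell_x(f)$ is the gradient of $f$ along $F(M)$. Then
\[
(G-L)f(x)=\ell_x(f)\cdot(G-L)F(x)=:Xf(x)
\]
for almost every $x$ and, by continuity, for all $x$. The components of $(G-L)F$ are real and lie in $E$, so $X$ is a smooth vector field. Since $C^\infty(M)$ is a core for the diffusion generator $L+X$, the semigroup $(Q_t)$ is the one generated by $L+X$.

It remains to show that $X$ is a Killing field. Both $G$ and $L$ commute with $P$ on $E$, so $XP=PX$ on $C^2(M)$ by density. Let $\varphi_s$ be the flow of $X$. For smooth $f$, the function $\big(P(f\circ\varphi_s)\big)\circ\varphi_{-s}$ then has zero derivative in $s$. Hence
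\[
f\longmapsto\big(P_t(f\circ\varphi_s)\big)\circ\varphi_{-s}
\]
is an alias of $(P_t)$. Its diffusion matrix is the image of $g^{-1}$ under $\varphi_s$. By Theorem \ref{T2}, $\varphi_s$ is an isometry.
\end{proof}

\section{Extension to stationary processes on $\R^d$}\label{S6}

We now prove Theorem \ref{T3}, again with $T=1$. Let $L$ be as in \eqref{Rd}. The hypothesis on the marginals of $J$ implies that the jump operator is bounded on $L^2(\mu)$, and that
\[
\mathcal J(f):=\iint|f(y)-f(x)|^2\,dJ
\]
is a bounded non-negative quadratic form on $L^2(\mu)$. Hence $L=-A+R$, with
\begin{equation}\label{sub}
\|Rf\|\leq C\big(\|A^{1/2}f\|+\|f\|\big).
\end{equation}
For $f\in C_c^\infty$, the relation $\int L|f|^2d\mu=0$ gives
\begin{equation}\label{energy2}
-2\re\la Lf,f\ra=2\|A^{1/2}f\|^2+\mathcal J(f).
\end{equation}
By density in the form domain of $A$, this holds on the whole domain of $L$.

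The spectrum need no longer be discrete, and we replace Section \ref{S3} by an interpolation inequality. The use of analyticity to obtain such inequalities goes back to \cite{KP}. What matters here is that the exponent can be taken arbitrarily close to its self-adjoint value $t$. The proof is in Appendix \ref{AB}.

\begin{lemma}\label{L-three}
Let $(S_t)$ be a semigroup in $\mathcal C(\mu)$, or the adjoint of one, and let $0<\kappa<1$. There are a constant $C$ and a function $\theta:[0,1]\to[0,1]$, with $\theta(t)\geq\kappa t$ and $1-\theta(t)\leq(1-t)/\kappa$, such that
\[
\|S_tf\|\leq C\|f\|^{1-\theta(t)}\|S_1f\|^{\theta(t)},\qquad f\in L^2(\mu),\quad 0<t<1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $P=P_1=Q_1$, and let $L_P$ and $L_Q$ be the two generators.
\smallskip

\noindent 1. \emph{The diffusion matrices.} Suppose that $a_P\neq a_Q$. Exchanging the two semigroups if necessary, we find $x_0$ and $\xi$ such that
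\[
\sigma_P:=a_P(x_0)\xi\cdot\xi<\sigma_Q:=a_Q(x_0)\xi\cdot\xi .
\]
Choose $\beta>0$ and $\kappa\in(0,1)$ with $\sigma_P<\kappa\beta$ and $\beta/\kappa<\sigma_Q$, and put $\lambda=\beta k^2$. Fix a non-zero $\chi\in C_c^\infty(\R^d)$, and let $f_k$ be the function $\chi(\sqrt k\,(x-x_0))e^{ik\xi\cdot x}$, normalised in $L^2(\mu)$. Since $a$, $c$ and $\rho$ are smooth and the jump operators are bounded,
\begin{equation}\label{quasi}
\|(L_P^*+\sigma_Pk^2)f_k\|+\|(L_Q+\sigma_Qk^2)f_k\|=O(k^{3/2}).
\end{equation}

We split $f_k$ by means of $P$ alone. Put
\[
h_k=(1+e^{2\lambda}P^*P)^{-1}f_k,\qquad y_k=e^{2\lambda}Ph_k,\qquad\text{so that}\quad f_k=h_k+P^*y_k .
\]
By the spectral theorem for $P^*P$,
\[
\|h_k\|\leq1,\qquad\|Ph_k\|\leq e^{-\lambda},\qquad\|y_k\|\leq e^\lambda,\qquad\|P^*y_k\|\leq1 .
\]
Lemma \ref{L-three}, applied to $(P_t)$ and to $(Q_t^*)$, therefore gives
\[
\|P_th_k\|\leq Ce^{-\kappa\lambda t},\qquad\|Q_t^*y_k\|\leq Ce^{\lambda(1-t)/\kappa},\qquad0<t<1 .
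\]

Let $u(t)=\la P_th_k,f_k\ra$ and $v(t)=\la Q_t^*y_k,f_k\ra$. By \eqref{quasi},
\[
|u'+\sigma_Pk^2u|\leq Ck^{3/2}e^{-\kappa\lambda t},\qquad|v'+\sigma_Qk^2v|\leq Ck^{3/2}e^{\lambda(1-t)/\kappa}.
\]
We integrate the first inequality backwards from $t=1$ and the second forwards from $t=0$:
\begin{align*}
|u(0)|&\leq e^{(\sigma_P-\beta)k^2}+Ck^{3/2}\int_0^1e^{(\sigma_P-\kappa\beta)k^2t}\,dt=O(k^{-1/2}),\\
|v(1)|&\leq e^{(\beta-\sigma_Q)k^2}+Ck^{3/2}\int_0^1e^{(\beta/\kappa-\sigma_Q)k^2(1-t)}\,dt=O(k^{-1/2}).
\end{align*}
But $u(0)+v(1)=\la h_k+P^*y_k,f_k\ra=1$, a contradiction. Hence $a_P=a_Q$.
\smallskip

\noindent 2. \emph{The jumps.} Assume now that $J_P=0$. The two generators have the same operator $A$, and so the same domain. By \eqref{energy2}, $D:=L_Q-L_P$ satisfies
\begin{equation}\label{diss}
-2\re\la Df,f\ra=\mathcal J_Q(f)\geq0 .
\end{equation}
The null set of $\mathcal J_Q$ is a closed subspace of $L^2(\mu)$. If it is the whole space, then taking $f=\arctan x_i$ for $i=1,\dots,d$ shows that $J_Q=0$. It is thus enough to prove that $\mathcal J_Q$ vanishes on a set with dense span.

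In case (i), $Q_t$ commutes with $P=e^{-A}$, and hence preserves the spectral subspace $W_\lambda$ of $A$ associated with $[0,\lambda]$. On $W_\lambda$ the operator $D$ is bounded by \eqref{sub}, commutes with $A$, and satisfies $e^D=I$. For $f\in W_\lambda$, the function $t\mapsto\|e^{tD}f\|$ is periodic, and non-increasing by \eqref{diss}. It is therefore constant, so $\mathcal J_Q(f)=0$. The union of the spaces $W_\lambda$ is dense.

In case (ii), $P$ is compact. By \eqref{sub} and Theorem \ref{Kel}, its generalised eigenspaces $E_\zeta$, $\zeta\ne0$, span a dense subspace. Each is finite-dimensional and invariant under both semigroups, and both generators have trace with real part $\dim E_\zeta\cdot\log|\zeta|$ on it. Summing \eqref{diss} over an orthonormal basis of $E_\zeta$, we see that $\mathcal J_Q$ vanishes on $E_\zeta$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{L-levy}}\label{AA}

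Let $(S_t)$ be the semigroup and $\mathcal E$ the given subspace. Choose a smooth embedding $F:M\to\R^n$ with components in $\mathcal E$, and let $\ell_x(f)$ be the gradient of $f$ along $F(M)$ at $F(x)$. Put
\[
w_x(y)=|F(y)-F(x)|^2,\qquad r_xf(y)=f(y)-f(x)-\ell_x(f)\cdot\big(F(y)-F(x)\big).
\]
By Taylor's formula, uniformly in $x$,
\begin{equation}\label{taylor}
|r_xf|\leq C_0\|f\|_{C^2}\,w_x,\qquad|r_xf|\leq C_0\|f\|_{C^1}.
\end{equation}

\noindent 1. Choose a real $\psi\in\mathcal E$ with $C_0\|\psi-|F|^2\|_{C^2}\leq\frac12$, and put
\[
u_x=w_x+r_x(\psi-|F|^2).
\]
Then $u_x\geq\frac12w_x$ and $u_x(x)=0$. The terms in $|F|^2$ cancel, so $u_x$ is a linear combination of $\psi$, $1$ and the components of $F$, with coefficients bounded uniformly in $x$. Consequently
\[
S_tw_x(x)\leq2(S_tu_x-u_x)(x)\leq2t\|Hu_x\|_\infty\leq C_1t .
\]
The measures $m_{x,t}(dy)=t^{-1}w_x(y)S_t(x,dy)$ on $M\setminus\{x\}$ thus have mass at most $C_1$, and
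\begin{equation}\label{diffq}
\frac{S_tf-f}{t}(x)=\ell_x(f)\cdot\frac{S_tF-F}{t}(x)+\int\frac{r_xf}{w_x}\,dm_{x,t}.
\end{equation}
By \eqref{taylor}, the operators $t^{-1}(S_t-1)$ are uniformly bounded from $C^2(M)$ to $C(M)$. They converge on the dense subspace $\mathcal E$ as $t\to0$, and hence on all of $C^2(M)$. So $H$ is defined and bounded there.
\smallskip

\noindent 2. Fix $x$, and compactify $M\setminus\{x\}$ by adding the sphere of unit tangent vectors $\vartheta$ at $x$, for the metric induced by $F$. Let $\widetilde\nabla^2$ be the Hessian of that metric. The function $r_xf/w_x$ extends continuously to the sphere, with value $\frac12\widetilde\nabla^2f(x)(\vartheta,\vartheta)$. Here we use that $\ell_x(f)$ is tangent to $F(M)$, while the second fundamental form is normal to it.

Let $m_x$ be a weak limit point of $m_{x,t}$ as $t\to0$. Define $a(x)=\frac12\int\vartheta\otimes\vartheta\,dm_x$, the integral being over the sphere, and let $\nu(x,\cdot)=m_x/w_x$ on $M\setminus\{x\}$. Passing to the limit in \eqref{diffq} gives
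\begin{equation}\label{LK}
Hf(x)=a(x):\widetilde\nabla^2f(x)+\ell_x(f)\cdot HF(x)+\int r_xf(y)\,\nu(x,dy),
\end{equation}
where $a(x)$ and $\int w_x\,d\nu(x,\cdot)$ are bounded uniformly in $x$.

The Hessians $\widetilde\nabla^2$ and $\nabla^2$ differ by a first-order operator with no term of order zero, so (c) and (d) are immediate. Property (b) follows from \eqref{LK} and the identity
\[
r_x(|f|^2)(y)-2\re\big(\overline{f(x)}\,r_xf(y)\big)=|f(y)-f(x)|^2 .
\]
For (a), split the integral in \eqref{LK} according as $w_x<\delta$ or $w_x\geq\delta$, and use \eqref{taylor}. This gives the required bound with $\varepsilon_\delta(x)=C_0\int_{w_x<\delta}w_x\,d\nu(x,\cdot)$, since $\nu(x,\{w_x\geq\delta\})\leq C_1/\delta$.

Finally, (c) and \eqref{osc} express $\nu(x,\cdot)$ and $a(x)$ in terms of the continuous functions $Hf$. They are therefore independent of the choices made, and Borel in $x$. \qed

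\section{Proof of Lemma \ref{L-three}}\label{AB}

By \eqref{sub}, $R$ is $A$-bounded with relative bound zero. Hence $e^{zL}$ is holomorphic in $\re z>0$; see \cite[Ch.~IX, \S2]{Kato}. For such $z$, the function $u(s)=e^{szL}f$, $0<s\leq1$, satisfies
\[
\frac d{ds}\|u\|^2\leq-2\re z\,\|A^{1/2}u\|^2+2C|z|\big(\|A^{1/2}u\|+\|u\|\big)\|u\|\leq C'\frac{|z|^2}{\re z}\|u\|^2 .
\]
Thus $\|e^{zL}\|\leq\exp(C'|z|^2/\re z)$. The same bound holds for $e^{zL^*}=(e^{\bar zL})^*$.

Put $r=1/(1-\kappa)>1$. In the disc $|z-r|<r$ we have $|z|^2<2r\re z$, so that
\[
\|S_zf\|\leq K\|f\|,\qquad K=e^{2C'r}.
\]
In the concentric disc $|z-r|\leq r-1$ we have $|z-1|^2\leq2(r-1)\re(z-1)$, so that
\[
\|S_zf\|=\|S_{z-1}S_1f\|\leq K\|S_1f\| .
\]
A point $t\in(0,1)$ lies on the intermediate circle of radius $r-t$. Hadamard's three circles theorem, applied to $\la S_zf,h\ra$ for unit vectors $h$, gives the stated inequality with $C=K$ and
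\[
\theta(t)=\frac{\log\big(r/(r-t)\big)}{\log\big(r/(r-1)\big)} .
\]
We have $\theta(0)=0$ and $\theta(1)=1$. Since $1/r\leq\log\big(r/(r-1)\big)\leq1/(r-1)$, we also have $\kappa\leq\theta'\leq1/\kappa$ on $[0,1]$. The two bounds on $\theta$ follow. \qed

\end{document}
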